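# Break-Resilient Codes from a Single Polynomial Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Sima and Raviv constructed binary codes of length $n$ and redundancy $O(t\log n\log\log n)$ that can be decoded from the unordered fragments left by $t$ adversarial breaks. We give a short, self-contained proof of their theorem. The encoder covers a masked copy of the message with overlapping tiles and appends values of the polynomial whose roots are the tiles. The decoder collects the tiles it can recognize and finds the others by one interpolation. Both algorithms are deterministic and run in polynomial time. The proof gives the better redundancy $O(t\log n\log^* n)$, and tolerates the loss of fragments of total length $s$ for $O(s)$ further bits.

## 1. Introduction

An adversary cuts a binary word of length $n$ in at most $t$ places and discards fragments of total length at most $s$. The decoder receives the other fragments as an unordered multiset, each readable from left to right. A code is *$(t,s)$-break-resilient* if the message can always be recovered. The case $s=0$ is the model of Wang, Sima and Raviv [1].

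The *redundancy* of a code $\mathcal C$ is $n-\log|\mathcal C|$. Logarithms are binary, and $\log^* n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$.

### Previous results

The main theorem of [1] is an explicit code with redundancy $O(t\log n\log\log n)$ for $t=o(n/(\log n\log\log n))$. It also tolerates the loss of fragments of length $O(\log n)$. The same paper proves a lower bound of $\Omega(t\log(n/t))$, and shows by a greedy argument that redundancy $O(t\log n)$ is possible. The difficulty therefore lies in encoding and decoding efficiently as $t$ grows.

| Source | Redundancy | Running time |
|---|---|---|
| Wang, Sima, Raviv [1] | $O(t\log n\log\log n)$ | polynomial |
| Cheng, Jin, Li, Wu [2] | $O(t\log n\log\log\log n+s)$ | polynomial |
| Wang, Liwang, Raviv [3] | $O(t\log^2 n+s\log n)$ | polynomial |
| Wang [4] | $O(t\log n)$ | $n^{O(t)}$ to encode, $(t+1)!\,\mathrm{poly}(n)$ to decode |
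| **This paper** | $O(t\log n\log^* n+s)$ | polynomial |

The codes of [2] correct more general block edits. As noted in [4], they apply here because the fragments can be concatenated in any order. The encoders of [1] and [3] accept only strings that pass a test, which a random string passes with high probability.

### What is new

**Theorem.** *For all integers $n\ge2$, $1\le t\le n$ and $0\le s\le n$, there is a $(t,s)$-break-resilient code that encodes all $m$-bit messages into $n$ bits, where*
$$n-m=O(t\log n\log^* n+s).$$
*Encoding and decoding are deterministic and take time $n^{O(1)}$. All implied constants are absolute.*

Taking $s=0$ gives the main theorem of [1] in its whole range. Taking $s=O(t\log n)$ gives its tolerance to lost short fragments. To my knowledge, the bound is the best known for polynomial-time codes in this model. It is a factor $\log^* n$ above that of [4], whose running time is exponential in $t$.

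The main contribution is the proof. A string with no repeated substring of length $L\approx\log n$ is determined by its set of slightly longer substrings. Missing elements of a set can be recovered from values of the polynomial that vanishes on it [5, 6]. This is the approach of [3], where each break destroys about $L$ substrings and so costs about $L^2$ bits. We keep only about one substring in every $L$, chosen by a local rule that the decoder can apply inside a fragment. Each break then costs only $O(\log^* n)$ substrings.

The constructions of [1] and [2] first recover a coarse skeleton of the message and then refine it through a hierarchy of levels, each with its own parity checks. Our substrings already cover the message, so recovering them ends the decoding. We need no adjacency matrix, beacon hierarchy, residuals, mutually uncorrelated codes or probability estimates. The decoder never has to position a fragment. We also need no separate code to protect the checks, because any sufficiently many values of a polynomial determine it. Compared with [4], we avoid the marker-removal transform and the analysis of incorrect reassemblies.

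The tools are classical, and we prove them in the form we need. Masking the message with a pseudorandom string is used in [2], and our mask is a small-bias sequence of the kind studied in [7]. The local rule is a form of locally consistent parsing [9, 10], based on the deterministic coin tossing of Cole and Vishkin [8]. Parsings with comparable parameters appear in [11], and parsing is used in the first stage of [2].

**Notation.** Positions start at $0$, and $z[i,j)$ denotes $z_i\cdots z_{j-1}$. Throughout, $L$ is the power of two with
$$2\log n\le L<4\log n.$$
We identify $\mathbb F_{2^d}$ with $\{0,1\}^d$ by fixing a basis.

## 2. Two lemmas

The first lemma removes repeats at a cost of $L$ bits. Fix a generator $\alpha$ of the multiplicative group of $\mathbb F_{2^L}$ and a nonzero $\mathbb F_2$-linear map $\lambda:\mathbb F_{2^L}\to\mathbb F_2$.

**Lemma 1 (masking).** *Let $x\in\{0,1\}^m$ with $m\le n$. For some $\beta\in\mathbb F_{2^L}$, the string $z$ given by*
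$$z_i=x_i+\lambda(\beta\alpha^i)\qquad(0\le i<m)$$
*has all its substrings $z[i,i+L)$ distinct and different from $0^L$.*

*Proof.* Put $\Lambda(\gamma)=(\lambda(\gamma),\lambda(\gamma\alpha),\dots,\lambda(\gamma\alpha^{L-1}))$. If $\gamma\neq0$, then $\gamma,\gamma\alpha,\dots,\gamma\alpha^{L-1}$ is a basis, so $\Lambda(\gamma)\ne0$. Thus $\Lambda$ is a linear bijection from $\mathbb F_{2^L}$ to $\{0,1\}^L$. We have
$$z[i,i+L)=x[i,i+L)+\Lambda(\beta\alpha^i).$$
This substring is zero for exactly one $\beta$. For $j\neq i$ it equals $z[j,j+L)$ for exactly one $\beta$, since $\alpha^i\ne\alpha^j$. So at most $n+\binom n2<n^2\le2^L$ values of $\beta$ fail. ∎

The second lemma selects almost evenly spaced positions without knowing where the string begins. Call a sequence $(a_j)_{j\in\mathbb Z}$ of $L$-bit *labels* *admissible* if any $L$ consecutive labels are distinct.

**Lemma 2 (local marking).** *There are an integer $R$ with $22\le R=O(\log^* n)$ and a rule that marks positions of every admissible sequence so that:*

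1. *the marks are unbounded in both directions, and consecutive marks are at distance at least $L$ and less than $2L$;*
2. *whether $j$ is marked can be computed in polynomial time from the list $(a_{j-RL},\dots,a_{j+RL})$ alone, without knowing $j$.*

*Proof.* We first recall the color reduction of [8]. Suppose a two-way infinite path has colors in $\{0,\dots,q-1\}$, with neighbors colored differently. Each vertex finds the lowest bit position $p$ at which its color differs from that of its right neighbor. Its new color is $2p+b$, where $b$ is its own bit at position $p$. Neighbors still differ: if they choose the same $p$, their bits $b$ differ.

This replaces $q$ by $2\lceil\log q\rceil$. That is smaller whenever $q>6$, and two rounds take any large $q$ below $\log q$. Hence $r=O(\log^* n)$ rounds reduce $2^L$ colors to at most six. The final color of a vertex depends only on its initial color and those of the next $r$ vertices. Put $R=2r+22$.

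For $D=1,2,4,\dots,L$ we construct marks with gaps in $[D,2D)$, such that the status of each position depends only on the labels within distance $RD$. For $D=1$, mark everything. To pass from $D$ to $2D\le L$, do the following.

- **Color.** View the marks as a path colored by their labels. Neighbors differ, because gaps are less than $L$. Reduce to six colors.
- **Thin.** Keep only the marks whose color is smaller than those of both neighbors. No two kept marks are neighbors. From one kept mark to the next, the colors rise for at most five steps and then fall for at most five. So the gaps now lie in $[2D,20D)$.
- **Fill.** Between consecutive kept marks $u<v$, mark those of $u+2D,u+4D,\dots$ that are at most $v-2D$. The gaps now lie in $[2D,4D)$.

The new status of $j$ is determined by the kept marks within distance $20D$. Whether a mark is kept is determined by the old marks and labels within a further distance $2D(r+1)$. These distances sum to $RD$. By induction, the new status depends only on the labels within distance $RD+RD=R\cdot2D$, as required.

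No step uses absolute positions. Given the list in (2), we can therefore compute the marks of scale $D$ within distance $R(L-D)$ of its center, for $D=1,2,4,\dots,L$ in turn. This takes polynomial time. ∎

## 3. Proof of the theorem

Set
$$k=(t+1)(2R+2)+\lfloor s/L\rfloor+2,\qquad N=k+1+t+\lfloor s/L\rfloor,\qquad m=n-11LN.$$
The redundancy will be $11LN=O(t\log n\log^* n+s)$. If $m<3L$, then $n$ itself satisfies this bound, and a code with one word proves the theorem. So assume $m\ge3L$. In particular, $N<n<2^L$.

### Encoding

Given $x\in\{0,1\}^m$, find $\beta$ and $z$ as in Lemma 1 by trying all $\beta$.

**Tiles.** Put $a_j=z[j,j+L)$ for $0\le j\le m-L$, and repeat this list periodically in both directions. The resulting sequence is admissible, so we can mark it by Lemma 2. A *tile* is a substring $z[j,j+3L)$, with $0\le j\le m-3L$, such that $j$ is marked or $j\in\{0,m-3L\}$. Let $T$ be the set of tiles.

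*The set $T$ determines $z$.* Consecutive tiles start less than $2L$ apart, so they overlap in more than $L$ bits. The tiles also reach both ends of $z$. Hence their substrings of length $L+1$ are exactly those of $z$. For each such substring, draw an arrow from its first $L$ bits to its last $L$ bits. Since the labels are distinct, the arrows form the single path
$$a_0\to a_1\to\dots\to a_{m-L},$$
which spells $z$.

**Packets.** Regard tiles as elements of $\mathbb F_{2^{3L}}$, and put
$$P(X)=\prod_{\tau\in T}(X-\tau).$$
For $0\le i<N$, let $e_i\in\mathbb F_{2^{3L}}$ be the string $0^{2L}$ followed by the $L$-bit expansion of $i$. No $e_i$ is a tile, because $z$ does not contain $0^L$. Write the triple $(\beta,i,P(e_i))$ as $5L$ bits $b_1\cdots b_{5L}$. *Packet $i$* is the $11L$-bit string
$$0^L\;1b_1\;1b_2\cdots1b_{5L}.$$

**The codeword $c$ is $z$ followed by the $N$ packets.**

### Decoding

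**Step 1: read the intact packets.** The pattern $0^L1$ occurs in $c$ only at the starts of packets. Indeed, $z$ contains no $0^L$, and every $1$ in a packet except the first has another $1$ at most two places before it. By searching for this pattern, the decoder finds exactly the packets that lie wholly inside received fragments.

Each cut splits at most one packet, and the discarded fragments contain at most $\lfloor s/L\rfloor$ whole packets. So the decoder learns $\beta$ and at least $k+1$ pairs $(e_i,P(e_i))$.

**Step 2: collect tiles.** The decoder examines every substring $w$ of a received fragment that has length $(2R+2)L$ and does not contain $0^L$. Write
$$w=c[\,j-RL,\ j+(R+2)L\,),$$
where $j$ is unknown to the decoder.

Packets start at $m,\,m+11L,\,m+22L,\dots$, so any substring $c[u,v)$ with $v\ge m+L$ and $v-u\ge12L$ contains the prefix $0^L$ of a packet. Hence $j+(R+2)L<m+L$, and all but the last $L$ bits of $w$ lie within $z$. These bits reveal the labels $a_{j-RL},\dots,a_{j+RL}$ and the string $z[j,j+3L)$. The decoder tests whether $j$ is marked, using Lemma 2, and if so records this string. The recorded strings form a set $T'\subseteq T$.

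*At most $k$ tiles are missed.* Consider a fragment that meets $z$, and let $[u,v)$ be the positions of $z$ that it covers. Recall that marks are at least $L$ apart.

- If the fragment is received, the tile of every mark $j$ with $u+RL\le j\le v-(R+2)L$ is recorded. At most $2R+2$ other marks lie in $[u,v)$.
- If the fragment is discarded, at most $1+(v-u)/L$ marks lie in $[u,v)$.

Summing over the at most $t+1$ fragments and adding the two end tiles gives $|T\setminus T'|\le k$.

**Step 3: interpolate.** The polynomial $Q(X)=\prod_{\tau\in T\setminus T'}(X-\tau)$ has degree at most $k$. Each intact packet gives one of its values,
$$Q(e_i)=\frac{P(e_i)}{\prod_{\tau\in T'}(e_i-\tau)},$$
where the denominator is nonzero because $e_i$ is not a tile. The decoder interpolates $Q$ from $k+1$ values, and its roots are the missing tiles. The decoder now knows $T$, hence $z$, and outputs the bits $x_i=z_i+\lambda(\beta\alpha^i)$.

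### Running time

Both fields have fewer than $n^{12}$ elements. Constructing them and finding $\alpha$, $\beta$ and the roots of $Q$ therefore take polynomial time, even by exhaustive search. The other operations are string scans, the rule of Lemma 2, and evaluation and interpolation of polynomials of degree at most $n$. This proves the theorem. ∎

## 4. The lower bound

For completeness we include the companion lower bound of [1], with the short proof due to Wang [4]. Nothing in this section is new.

**Proposition.** *For $1\le t\le n/4$, every $(t,0)$-break-resilient code of length $n$ has redundancy $\Omega(t\log(n/t))$.*

*Proof.* Split the positions into $h=\lceil t/2\rceil$ consecutive blocks, each of length at least $\lfloor n/h\rfloor$. Suppose the corresponding blocks of two words are cyclic shifts of each other. Cutting between the blocks, and at most once inside each, turns both words into the same multiset of fragments. This uses at most $2h-1\le t$ cuts. So a code contains at most one word for each choice of the blocks' rotation classes.

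A nontrivial rotation fixes at most $2^{\ell/2}$ strings of length $\ell$. By Burnside's lemma, the number of rotation classes is at most
$$\frac{2^\ell+(\ell-1)2^{\ell/2}}{\ell}\le\frac{2^{\ell+1}}{\ell}.$$
The redundancy is therefore at least $h\log(\lfloor n/h\rfloor/2)=\Omega(t\log(n/t))$. ∎

Thus, for $s=0$ and $t\le n^{1-\varepsilon}$ with fixed $\varepsilon>0$, our redundancy is optimal up to a factor $O(\log^* n)$. That factor comes only from the radius in Lemma 2. I do not know whether redundancy $O(t\log n)$ can be achieved in polynomial time for all $t$.
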